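\documentclass[amsmath,amssymb,pra,aps]{revtex4}
\newcommand{\I}{{\mathrm{i}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\TE}{{\rm TE}}
\newcommand{\TM}{{\rm TM}}

\begin{document}

\title{Quantum deficit in the capture of cold atoms by a dielectric nanosphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically how the quantum absorption cross section of an atom on a
sticking dielectric sphere departs from the classical one. The interaction is the
exact dispersion potential, with all multipoles and full retardation, and the atom,
the dielectric function and the radius are arbitrary. Let $k$ be the atomic wave
number and $\hbar\Lambda$ the largest classically captured angular momentum. For
large $\Lambda$ we obtain the difference in closed form, with a remainder estimate
that is uniform in energy. It consists of a ripple of leading relative amplitude
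below $0.015/\Lambda$ and a smooth term $-\pi\nu/k^2$. We prove that $\nu\ge5/36$ for
every atom, dielectric, radius and energy, and that this constant is optimal. The
smooth quantum correction therefore always reduces the capture rate, in contrast to
the enhancement at threshold. In the retarded limit $\nu=1/4$, and for fast atoms the
deficit in the cross section decays as $R^{3/2}/k$, where $R$ is the radius. The
results explain why absorption looks classical at energies where the elastic angular
distribution does not.
\end{abstract}

\maketitle

% ______________________________________________________________________
\section{Introduction}

Levitated nanoparticles can be cooled to their motional ground state~\cite{Delic} and
are being developed into detectors of single atoms~\cite{Perdriat}. This makes the
individual collision between an atom and a nanoparticle a quantitative problem. A slow
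atom is drawn in by the dispersion force from far beyond the geometric radius, and
one needs to know how far its capture may be treated classically.

Arnecke, Friedrich and Madro\~nero studied absorbing nanospheres close to
threshold~\cite{Arnecke}. Yamaguchi, Akamatsu and Kanamoto~\cite{YAK} covered a wide
energy range numerically, for cesium and rubidium on silica, with an interpolated
potential. They found a crossover in two steps. The elastic differential cross section
becomes nonclassical at microkelvin energies. The absorption cross section stays close
to its classical value down to nanokelvin energies, below which it is enhanced. The
size and sign of the correction above that range were left undetermined, as was its
dependence on the material.

Classical capture is also known to be surprisingly accurate for the pure $r^{-4}$ and
$r^{-6}$ potentials~\cite{Vogt,Dashevskaya,Gao}. Jachymski \textit{et al.}\ traced
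this to a near cancellation between tunneling and reflection at a parabolic
barrier~\cite{Jachymski}. What survives the cancellation depends on the anharmonicity
of the barrier, whose effect on transmission is known from higher-order
Wentzel-Kramers-Brillouin (WKB) theory~\cite{IyerWill,Miller90,Pollak}. For black
holes, D\'ecanini and co-workers used that theory to obtain oscillating and smooth
corrections to the capture cross section~\cite{DEF,DFR}. Our expansion has the same
structure as theirs. Rigorous treatments of a fixed one-dimensional barrier are found
in Refs.~\cite{CdV,Ramond}.

The aim here is to find the quantum correction for the exact atom-sphere potential,
which is not a power law. We show that
\begin{equation}
\sigma_{\rm abs}=\pi\rho_c^2-\frac{\pi\nu}{k^2}+\text{ripple}+\text{remainder},
\qquad \nu\ge\frac{5}{36},
\end{equation}
where $\rho_c$ is the classical capture range, and $\nu$ and the ripple are explicit.
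The full statement is Eq.~\eqref{main}. To our knowledge two things are new. The first
is the optimal, material-independent bounds on $\nu$ and on the ripple. They follow
from an inequality that we derive from the Mie series. The second is a proof of the
expansion that is uniform from the retarded regime, where the barrier is far from the
sphere, to the high-energy regime, where it is pressed against the surface.

Section~\ref{interaction} establishes the properties of the potential.
Section~\ref{classical} turns them into bounds on the centrifugal barrier. The
transmission through that barrier is derived in Sec.~\ref{quantum}. The cross section
and its dependence on velocity and radius follow in Sec.~\ref{results}, and
Sec.~\ref{summary} concludes.

% ______________________________________________________________________
\section{Dispersion forces}\label{interaction}

As in Ref.~\cite{YAK}, an isotropic ground-state atom of mass $\mu$ and energy
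$E=\hbar^2k^2/(2\mu)$ meets a neutral, nonmagnetic sphere of radius $R$ that does not
recoil. The distance from the center is $r$, and $z=r-R$. At imaginary frequencies the
polarizability and the dielectric function satisfy $\alpha(\I\xi)>0$ and
$\epsilon(\I\xi)\ge1$.

\subsection{Exact atom-surface potential}

Let $\iota_l(\tau)=\tau i_l(\tau)$, with $i_l$ the modified spherical Bessel function,
and let
\begin{equation}
\kappa_l(\tau)=e^{-\tau}\sum_{j=0}^l\frac{(l+j)!}{j!\,(l-j)!}\,(2\tau)^{-j}.
\label{kappa}
\end{equation}
The potential of macroscopic QED~\cite{BDW,Buhmann} can be written as
\begin{equation}
V(r)=-\frac{\hbar}{8\pi^2\epsilon_0c\,r^2}\int_0^\infty d\xi\,\xi\,\alpha(\I\xi)
\sum_{l\ge1}(2l+1)\left[B_l^\TE\Phi_l^\TE+B_l^\TM\Phi_l^\TM\right].
\label{V}
\end{equation}
With $t=2\xi r/c$ and $N=l(l+1)$, the mode functions are
\begin{equation}
\Phi_l^\TE=\kappa_l(t/2)^2,\qquad
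\Phi_l^\TM=\kappa_l'(t/2)^2+4N\kappa_l(t/2)^2/t^2 .
\end{equation}
The Mie coefficients are
\begin{equation}
B_l^\TE=\frac{\iota_l}{\kappa_l}\,\frac{L_\epsilon-L}{L_\epsilon+K},\qquad
B_l^\TM=\frac{\iota_l}{\kappa_l}\,\frac{\epsilon L-L_\epsilon}{\epsilon K+L_\epsilon},
\end{equation}
evaluated at $\tau=\xi R/c$, where $L=\tau\iota_l'/\iota_l$,
$K=-\tau\kappa_l'/\kappa_l$ and $L_\epsilon=L(\sqrt\epsilon\,\tau)$. We take from
Ref.~\cite{Buhmann} the limiting laws
\begin{equation}
V\simeq-C_3/z^3\quad(z\to0),\qquad V\simeq-C_7/r^7\quad(r\to\infty),
\label{limits}
\end{equation}
and the law $V\simeq-C_6/r^6$, valid when $r$ is much larger than $R$ and much smaller
than the transition wavelengths. Both $C_6$ and $C_7$ are proportional to $R^3$.

It is convenient to work with
\begin{equation}
W(r)=-2\mu r^2V(r)/\hbar^2,\qquad M_j=(-r)^jW^{(j)}(r).
\end{equation}
In terms of the positive zeros $j_{l,s}$ of the spherical Bessel function,
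$L=l+1+\sum_s2\tau^2/(\tau^2+j_{l,s}^2)$. So $L$ increases, $L/\tau^2$ decreases, and
both Mie coefficients are nonnegative. Each mode function is $e^{-t}$ times a
polynomial in $1/t$ with nonnegative coefficients. Hence $W$ is the Laplace transform
in $r$ of a positive measure. This and the Cauchy-Schwarz inequality give
\begin{equation}
M_j>0,\qquad M_1/M_0\le M_2/M_1\le M_3/M_2\le\cdots.
\label{logconvex}
\end{equation}

\subsection{Derivative inequalities}

The sign of the quantum correction requires more than Eq.~\eqref{logconvex}. Define
\begin{equation}
J=-rW'-4W,\qquad J_i=(-r)^iJ^{(i)}=M_{i+1}-(4+i)M_i .
\end{equation}
These quantities vanish for $V\propto r^{-6}$. We show that, for all $r>R$,
\begin{equation}
J_3\ge2J_2,\qquad J_2\ge J_1\ge0,\qquad J_0\ge0 .
\label{key}
\end{equation}

The first inequality implies the others. It says that $r^2J''$ is nonincreasing. Since
$r^2J''$, $J'$ and $J$ vanish at infinity, it follows that $J''\ge0$, that
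$0\le-J'(r)=\int_r^\infty J''\le rJ''(r)$, and that $J\ge0$.

Put $\cD=-d/dt$ and $\cE=t\cD^3-2\cD^2$. A mode $\Phi$ contributes
$t^2\cE(t\cD-4)\Phi$ to $J_3-2J_2$. Direct differentiation gives
\begin{equation}
\begin{aligned}
e^t\cE(te^{-t})&=t^2-5t+4, &
e^t\cE(e^{-t}/t)&=1+t^{-1}+2t^{-2}+2t^{-3},\\
e^t\cE(e^{-t})&=t-2, &
e^t\cE(e^{-t}/t^2)&=t^{-1}+4t^{-2}+10t^{-3}+12t^{-4}.
\end{aligned}
\label{Etable}
\end{equation}
Also $\cE(e^{-t}t^{-j})>0$ for all $j\ge2$, because $\cE=(t\cD-2)\cD^2$ and $t\cD-2$
is positive on these functions.

\subsubsection{Higher multipoles}

Let $l\ge2$, so that $N\ge6$. Write $\kappa=\kappa_l(t/2)$. Equation~\eqref{kappa}
yields
\begin{equation}
\psi\equiv(t\cD-2)\kappa
=e^{-t/2}\left[\frac t2+\frac{N-4}{2}+\frac{N(N-6)}{4t}+\cdots\right],
\end{equation}
and all the omitted coefficients are nonnegative. The functions
\begin{equation}
(t\cD-2)\cD\kappa=\cD\psi+\cD\kappa,\qquad (t\cD-2)(\kappa/t)=(\psi+\kappa)/t
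\end{equation}
have nonnegative coefficients too, since the term $-1/2$ in $\cD\psi$ cancels against
$\cD\kappa$. The mode functions are positive combinations of the squares of $\kappa$,
$\cD\kappa$ and $\kappa/t$, and $(t\cD-4)g^2=2g\,(t\cD-2)g$. Therefore
\begin{equation}
(t\cD-4)\Phi_l=e^{-t}\left(t+e_0+e_1/t+\cdots\right),\qquad e_j\ge0 .
\end{equation}
The first coefficients are $e_0=2N-4$, and $e_1=2N^2-8N$ (TE) or $e_1=2N^2$ (TM). By
Eq.~\eqref{Etable},
\begin{equation}
e^t\cE(t\cD-4)\Phi_l\ge t^2+(2N-9)t+2N(N-6)+12>0 .
\end{equation}

\subsubsection{Dipole terms}

For $l=1$ the TE mode alone violates the inequality, and we must show that the TM mode
compensates for it. Here $\iota=\cosh\tau-\tau^{-1}\sinh\tau$,
$\kappa=e^{-\tau}(1+1/\tau)$ and $\iota'\kappa-\iota\kappa'=1$, so
\begin{equation}
\frac{L-K}{L+K}=(\iota\kappa)'
=\frac{1-e^{-2\tau}(1+2\tau+2\tau^2+\tau^3)}{\tau^3}\equiv D(\tau).
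\end{equation}
We have $D=e^{-2\tau}\sum_i d_i\tau^i$, with $d_0=1/3$ and $d_i=2^{i+3}/(i+3)!$ for
$i\ge1$. Since $(i+1)d_{i+1}\le2d_i$, the function $D$ is positive and decreasing. In
particular $L>K=\tau+1/(1+\tau)>\tau$.

Next we show that $L^2-\tau^2$ decreases. The Riccati equation
$\tau L'=\tau^2+2+L-L^2$ implies that $Y=\tau-LL'$ obeys $Y'=1-L'^2-2LY/\tau$. Near
the origin $Y\simeq\tau/5>0$. At a first zero of $Y$ we would have
$Y'=1-\tau^2/L^2>0$, which is impossible. Hence $Y>0$, and
$L_\epsilon^2\le L^2+(\epsilon-1)\tau^2$. Using also $L_\epsilon\ge L>K$, we find
\begin{align}
K(L_\epsilon+K)(\epsilon L-L_\epsilon)-L(L_\epsilon-L)(\epsilon K+L_\epsilon)
&=(K+L)\left[\epsilon KL-L_\epsilon^2+L_\epsilon(L-K)\right]\nonumber\\
&\ge(K+L)(\epsilon-1)(KL-\tau^2)\ge0 .
\end{align}
Thus $\eta=B_1^\TE/B_1^\TM$ never exceeds its perfect-conductor value $K/L$. Because
$\tau<t/2$,
\begin{equation}
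(1-\eta)/(1+\eta)\ge D(\tau)\ge D(t/2).
\end{equation}

For the combination $\Phi=\Phi_1^\TM+\eta\Phi_1^\TE$ one computes
\begin{equation}
(t\cD-4)\Phi=e^{-t}\left[(1+\eta)t+8(1-\eta)(t^{-1}+t^{-2})\right].
\end{equation}
Equation~\eqref{Etable} then gives
\begin{equation}
\frac{e^t\cE(t\cD-4)\Phi}{1+\eta}\ge
D(t/2)\left(8+\frac{16}{t}+\frac{48}{t^2}+\frac{96}{t^3}+\frac{96}{t^4}\right)
-(t-1)(4-t).
\end{equation}
Only $1<t<4$ needs checking. The first term decreases with $t$, and at $t=3.2$, $3.5$
and $4$ it exceeds $2.3$, $1.8$ and $1.29$. On $[1,3.2]$, $[3.2,3.5]$ and $[3.5,4]$
the product $(t-1)(4-t)$ is at most $2.25$, $1.76$ and $1.25$, respectively. The right
side is therefore positive. Summing over $l$ and integrating over $\xi$ proves
Eq.~\eqref{key}.

% ______________________________________________________________________
\section{Classical scattering}\label{classical}

\subsection{Adsorption}

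An atom of angular momentum $\hbar\lambda$ moves where $Q(r)\ge\lambda^2$, with
\begin{equation}
Q(r)=k^2r^2+W(r).
\end{equation}
This function is strictly convex and diverges at both ends. It has a single minimum,
at the point $r_b$ where $2k^2r_b^2=M_1$. The atom is captured if $\lambda<\Lambda$,
where
\begin{equation}
\Lambda^2=Q(r_b)=k^2\rho_c^2 ,
\end{equation}
and the classical absorption cross section is $\pi\rho_c^2$.

Let $Q_j$ be the $j$th derivative of $Q$ with respect to $x=\ln(r/R)$ at $r_b$. Then
$Q_2=M_1+M_2$. With all $M_j$ taken at $r_b$, define
\begin{equation}
\gamma^2=\frac{Q_2}{2\Lambda^2}=\frac{M_1+M_2}{M_1+2M_0},\qquad
A=\frac{M_3}{Q_2},\qquad B=\frac{M_4}{Q_2}.
\label{gamma}
\end{equation}
The number $\gamma$ is the instability exponent of the circular orbit per radian. The
anharmonicities of the barrier are $q_3=Q_3/Q_2=3-A$ and $q_4=Q_4/Q_2=7-6A+B$. The
quantum correction will involve the combination
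\begin{equation}
\nu=\frac{q_4}{48}-\frac{q_3^2}{144}-\frac1{12}=\frac{3B-12A-A^2}{144}.
\label{nu}
\end{equation}
For $V\propto r^{-n}$ one has $A=n-1$ and $B=n^2-1$, so that
\begin{equation}
\gamma^2=n-2,\qquad \nu=(n-1)(n-4)/72 .
\label{power}
\end{equation}

\textit{For the potential~\eqref{V}, at every energy,}
\begin{equation}
\gamma\ge2,\qquad \nu\ge5/36 .
\label{bounds}
\end{equation}
The first bound follows from $M_2\ge5M_1$ and $M_1\ge4M_0$, which are contained in
Eq.~\eqref{key}. For the second, note that
\begin{equation}
(A-5)Q_2=J_1+J_2,\qquad (B-7A)Q_2=J_3 .
\end{equation}
Equation~\eqref{key} gives $B-7A\ge A-5\ge0$, and hence
\begin{equation}
144\nu\ge20+(A-5)(7-A).
\end{equation}
This settles the case $A\le7$. For $A\ge7$ put $b=B/A=M_4/M_3\ge7$. By
Eq.~\eqref{logconvex}, $A\le b^2/(b+1)\le b-7/8$. Therefore
\begin{equation}
144\nu=A(3b-12-A)\ge A(2A-10)\ge28 ,
\label{largeA}
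\end{equation}
which completes the proof.

Both constants in Eq.~\eqref{bounds} are optimal. They are the values~\eqref{power}
for $n=6$, and they are approached for a small sphere when $r_b$ lies in the range of
the $C_6$ law.

\subsection{Elastic differential cross section}\label{deflection}

The potential produces no rainbow. For $r\ge r_b$ we have $k^2r^2\ge M_1(r)/2$, so
\begin{equation}
Q\,\partial_x^2Q-(\partial_xQ)^2
=k^2r^2(4M_0+3M_1+M_2)+M_0(M_2-M_1)-M_1^2>0 .
\end{equation}
On this branch $x$ is therefore a strictly concave function $X$ of $\frac12\ln Q$. The
deflection angle for $\lambda>\Lambda$ is
\begin{equation}
\Theta=2\int_{Q=\lambda^2}^{\infty}\frac{\lambda\,dx}{\sqrt{Q-\lambda^2}}-\pi
=2\int_0^\infty\frac{X'(\ln\lambda+s)}{\sqrt{e^{2s}-1}}\,ds-\pi .
\end{equation}
It decreases strictly with the impact parameter $\rho=\lambda/k$. It tends to zero at
large $\rho$ and diverges as $-\gamma^{-1}\ln(\rho-\rho_c)$ at the capture range.

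For $0<\theta<\pi$ there is thus exactly one impact parameter $\rho_j$ for each of the
deflections $\theta,\ 2\pi-\theta,\ 2\pi+\theta,\dots$. The classical differential
cross section is $\sum_j\sigma_j$, with
$\sigma_j=\rho_j/(|\Theta'(\rho_j)|\sin\theta)$.

% ______________________________________________________________________
\section{Quantum theory of scattering}\label{quantum}

\subsection{Formulation}

From now on $\lambda=l+1/2$, where $l$ labels the atomic partial wave. Langer's
substitution~\cite{Langer} $u_l=\sqrt r\,w$ turns the radial equation exactly into
$\partial_x^2w+(Q-\lambda^2)w=0$. Sticking is imposed as in Refs.~\cite{Arnecke,YAK}:
only the inward WKB wave is present as $r\to R$. Then $T_l=1-|S_l|^2$ is a
one-dimensional transmission probability, and
\begin{equation}
\sigma_{\rm abs}=\frac{\pi}{k^2}\sum_{l\ge0}(2l+1)T_l .
\label{sigma}
\end{equation}
We rescale by setting
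\begin{equation}
\omega=2\gamma\Lambda,\quad \zeta=\sqrt\omega\,(x-x_b),\quad
a_0=\frac{\lambda^2-\Lambda^2}{\omega},\quad G_0=\frac{Q-\Lambda^2}{\omega},\quad
\delta=\frac{\gamma^3}{\Lambda}.
\end{equation}
The radial equation becomes
\begin{equation}
\partial_\zeta^2w+Gw=0,\qquad G=G_0-a_0 ,
\label{scaled}
\end{equation}
and $\delta$ will be the small parameter.

We fix $V$ and a mass $\mu_0>0$, and allow all $E>0$ and $\mu\ge\mu_0$ for which
$\Lambda$ is large. Constants in $O(\cdot)$, $\lesssim$ and $\asymp$ (bounds in both
directions) are independent of $E$, $\mu$ and $l$. An error is called
\textit{negligible} if it can be made smaller than any prescribed power of $1/\Lambda$
by working to a sufficiently high fixed order.

\subsection{Uniform estimates of the barrier}

By Eq.~\eqref{limits}, $W\asymp\mu z^{-3}r^{-2}$. With $d=z/r$ this implies
\begin{equation}
M_j\asymp Wd^{-j}.
\label{symbol}
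\end{equation}
Indeed, the Laplace representation gives $|W^{(j)}(r)|\le j!\,(2/z)^jW(r-z/2)$, which
is the upper bound. Multiplying $z$ by a suitable fixed factor at least halves $W$, so
convexity gives $-W'\gtrsim W/z$. The lower bounds for $j\ge2$ then follow from
Eq.~\eqref{logconvex}.

At the barrier, Eq.~\eqref{symbol} yields $kr_b\asymp\Lambda$,
$W_b\asymp\Lambda^2d_b$, $A\asymp\gamma^2\asymp1/d_b$ and $B\asymp\gamma^4$. Together
with Eqs.~\eqref{bounds} and \eqref{largeA} this gives $\nu\asymp\gamma^4$. If
$z_b\ge R$, then $\gamma$ is bounded. If $z_b\le R$, then
$\Lambda^2\asymp\mu\gamma^8$. In both cases
\begin{equation}
\gamma\lesssim\Lambda^{1/4},\qquad \Lambda^{-1}\lesssim\delta\lesssim\Lambda^{-1/4}.
\label{delta}
\end{equation}

\textit{Central zone.} This is $|x-x_b|\le c_0d_b$, with $c_0$ a small constant. Its
half-width in $\zeta$ is $\asymp\delta^{-1/2}$. Here Eq.~\eqref{symbol} gives
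\begin{equation}
G_0\asymp\zeta^2,\qquad |G_0^{(j)}|\lesssim\delta^{(j-2)/2}\quad(j\ge2).
\label{central}
\end{equation}
The Taylor expansion is
\begin{equation}
G_0=\frac{\zeta^2}{4}+g_3\zeta^3+g_4\zeta^4+\cdots,\qquad
g_3=\frac{q_3}{12\sqrt\omega},\quad g_4=\frac{q_4}{48\omega}.
\end{equation}

\textit{Inner zone.} Between the surface and the central zone, monotonicity gives
$Q-\Lambda^2\gtrsim W_b$. Also $Q-\Lambda^2=W+O(W_b)$. Hence $Q-\Lambda^2\asymp W$.

\textit{Outer zone.} Beyond the central zone, convexity gives
$Q-\Lambda^2\gtrsim k^2r_b(r-r_b)$, and $\partial_r^2Q\ge2k^2$ gives
$Q-\Lambda^2\ge k^2(r-r_b)^2$. Also $Q-\Lambda^2\le k^2(r^2-r_b^2)$ and
$r-r_b\asymp z$. Hence $Q-\Lambda^2\asymp k^2r^2d$.

Define a local length scale by $s=|\zeta|$ in the central zone and $s=\sqrt\omega\,d$
elsewhere. Since $|\partial_x^jQ|\lesssim k^2r^2+Wd^{-j}$, we have everywhere
\begin{equation}
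|G_0^{(j)}|\lesssim G_0s^{-j},\qquad
s\sqrt{G_0}\gtrsim
\begin{cases}
\zeta^2 & \text{(central zone)},\\
\delta^{-1}\max\{(z_b/z)^{1/2},\,z/z_b\} & \text{(elsewhere)}.
\end{cases}
\label{scale}
\end{equation}
Outside the central zone $d\zeta/s=dz/z$.

\subsection{Boundary condition and propagation of the wave}

We use two standard tools~\cite{Olver}.

\textit{High-order WKB.} Suppose that on some interval $G>0$ and
\begin{equation}
|G^{(j)}|\lesssim Gs^{-j},\qquad s\sqrt G\gtrsim\delta^{-1/4},\qquad
\int\frac{d\zeta}{s^2\sqrt G}\lesssim1 .
\label{WKBcond}
\end{equation}
The waves $p^{-1/2}\exp(\pm\I\int p\,d\zeta)$ solve Eq.~\eqref{scaled} if
\begin{equation}
p^2=G+p^{1/2}(p^{-1/2})''.
\label{Kummer}
\end{equation}
Iterating this equation $n$ times from $p=\sqrt G$ leaves a residual
$O[G(s^2G)^{-n-1}]$. By variation of constants and Gronwall's inequality, the
amplitudes of the two waves in an exact solution change by a matrix
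\begin{equation}
1+O\left(\int|\text{residual}|\,\frac{d\zeta}{p}\right)=1+O(\delta^{n/2}).
\end{equation}
Reflection on such an interval is therefore negligible. By Eq.~\eqref{scale} the
integral converges at the surface and at infinity. This also shows that the sticking
boundary condition is well defined.

\textit{A crude bound.} Let $G\ge0$ be monotone on an interval of length at most
$\ell$, with $\ell\ge1$. The quantity $|w'|^2+(G+\ell^{-2})|w|^2$ has logarithmic
derivative at most $\ell^{-1}+|G'|/(G+\ell^{-2})$ in magnitude. It changes by at most
a factor $e(1+\ell^2\max G)$. So the transfer matrix of $(w,w')$ is polynomially
bounded in $\ell$ and $\max G$.

\subsection{Transmission probabilities}

Put $Z=\delta^{-1/4}$ and let $H$ be a large constant. We treat three ranges of $a_0$.

\subsubsection{Above the barrier: $a_0\le-Z$}

In the central zone replace $s$ by $\max(|\zeta|,Z^{1/2})$. By Eqs.~\eqref{central}
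and \eqref{scale}, the conditions~\eqref{WKBcond} then hold from the surface to
infinity. Thus $1-T_l$ is negligible.

\subsubsection{Below the barrier: $a_0\ge H\ln\Lambda$}

The conditions~\eqref{WKBcond} hold where $|\zeta|\ge Z$ and $G_0\ge2a_0$. Between
these two regions and the turning points $G$ is monotone. Its values and the lengths of
the two intervals are bounded by powers of $\lambda$. By the crude bound, so are the
transfer matrices and their inverses, with exponents independent of $H$.

In the forbidden region the entries of the transfer matrix are nonnegative and increase
with $-G$. By Eq.~\eqref{central}, this region contains an interval of length
$\gtrsim\min(a_0^{1/2},\delta^{-1/2})$ on which $-G\ge a_0/2$. Now $T_l^{-1/2}$ is
comparable to the norm of the total transfer matrix between the WKB bases. Hence
\begin{equation}
T_l\lesssim\lambda^{c_1}\exp\left[-c_2\min\{a_0,(a_0/\delta)^{1/2}\}\right],
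\end{equation}
with $c_1,c_2>0$ independent of $H$. For large $\Lambda$ the minimum is at least
$H\ln\Lambda$. For $\lambda\ge2\Lambda$ it is $\gtrsim\lambda^{3/8}$, by
Eq.~\eqref{delta}. This range therefore contributes $O(\Lambda^{c_1+2-c_2H})$ to the
sum in Eq.~\eqref{sigma}, which is negligible for large $H$.

\subsubsection{Near the top: $-Z\le a_0\le H\ln\Lambda$}

The conditions~\eqref{WKBcond} hold for $|\zeta|\ge Z/2$. On $|\zeta|\le Z$ we use the
comparison method of Miller and Good~\cite{MillerGood}. If $v(\phi)$ solves Weber's
equation $v''+(\phi^2/4-a)v=0$, then $w=\phi'^{-1/2}v(\phi(\zeta))$ solves
Eq.~\eqref{scaled} provided that
\begin{equation}
\phi'^2\left(\frac{\phi^2}{4}-a\right)+\frac{\phi'''}{2\phi'}
-\frac{3\phi''^2}{4\phi'^2}=G .
\label{map}
\end{equation}
Insert $\phi=\zeta+\phi_1+\phi_2+\cdots$ and $a=a_0+a_1+a_2+\cdots$, where the index
counts powers of $\delta^{1/2}$. At order $j$ the equation sets $\cL\phi_j-a_j$ equal
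to a polynomial that is already known, with
\begin{equation}
\cL\zeta^i=\tfrac12(i+1)\zeta^{i+1}-2ia_0\zeta^{i-1}+\tfrac12i(i-1)(i-2)\zeta^{i-3}.
\end{equation}
This system is triangular and has a unique polynomial solution. Give $\zeta$ degree one
and $a_0$ degree two. By induction, $\phi_j$ has degree at most $j+1$ and $a_j$ has
degree at most $j+2$. By parity, $a_j=0$ for odd $j$.

The first order gives $\phi_1=\frac23g_3(\zeta^2+8a_0)$. The second order reads
\begin{equation}
\cL\phi_2-a_2+g_3^2\left(\tfrac{13}{9}\zeta^4+\tfrac{64}{9}a_0\zeta^2
+\tfrac{64}{9}a_0^2-\tfrac43\right)=g_4\zeta^4 .
\end{equation}
Modulo the range of $\cL$ we have $\zeta^2\equiv2a_0$ and
$\zeta^4\equiv6a_0^2-\frac32$. Thus
$a_2=g_3^2(30a_0^2-\frac72)-g_4(6a_0^2-\frac32)$, that is,
\begin{equation}
a=a_0+\frac1\omega\left[\frac{q_3^2}{288}(60a_0^2-7)
-\frac{q_4}{8}\Big(a_0^2-\frac14\Big)\right]+O\!\left(\delta^2(1+|a_0|)^3\right).
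\label{a}
\end{equation}
The bracket agrees with the known anharmonic correction~\cite{IyerWill}.

It remains to control the errors. Truncating at order $n$ leaves a residual
$O[Z^2(\delta^{1/2}Z)^{n+1}]$ in Eq.~\eqref{map}. This is negligible, as are its
derivatives. The transfer matrices of Weber's equation on $|\phi|\le2Z$ are bounded by
a power of $\Lambda$ independent of $n$. This follows from the crude bound in the
allowed regions and from the bound $e^{O(1+a)}$ in the forbidden region, which exists
for $a>0$. The residual therefore changes the transfer matrix negligibly.

To match the solutions, let $p_{\rm W}(\phi)$ be the high-order WKB momentum of Weber's
equation. On $Z/2\le|\zeta|\le Z$, both $p$ and $\phi'p_{\rm W}(\phi)$ satisfy
Eq.~\eqref{Kummer} up to negligible terms. Both are $\asymp Z$, with $j$th derivatives
$O(Z^{1-j})$. Subtract the two equations and iterate. Each step improves the bound on
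the difference and its derivatives by a factor $Z^{-4}$. The two pairs of traveling
waves thus agree up to constant phases and negligible errors.

Consequently $T_l$ equals the transmission probability of the parabolic
barrier~\cite{LL}:
\begin{equation}
T_l=F(a)+\text{negligible},\qquad F(a)=\frac1{1+e^{2\pi a}} .
\label{T}
\end{equation}

% ______________________________________________________________________
\section{Results}\label{results}

\subsection{Absorption cross section}

Put $y=(\lambda-\Lambda)/\gamma$, so that $a_0=y+\gamma^2y^2/\omega$.
Equation~\eqref{a} becomes $a=y-P(y)/\omega+O(\delta^2(1+|y|)^3)$, where
\begin{equation}
P(y)=P_0+P_2y^2,\qquad P_0=\frac{7q_3^2}{288}-\frac{q_4}{32},\qquad
P_2=\frac{q_4}{8}-\frac{5q_3^2}{24}-\gamma^2 .
\end{equation}
Near the top of the barrier $|a-y|\lesssim\delta^{1/2}$. With
$f=-F'=(\pi/2)\,\mathrm{sech}^2\pi y$, Taylor's theorem gives
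\begin{equation}
T_l=F(y)+P(y)f(y)/\omega+O(\delta^2e^{-|y|})+\text{negligible}.
\label{Ty}
\end{equation}
Using the same formula in the other two ranges changes the sum negligibly. The error
term contributes $O(\gamma\Lambda\delta^2)=O(\gamma^7/\Lambda)$ to $\sum(2l+1)T_l$.

The function $f$ is an even probability density with variance $1/12$ and Fourier
transform
\begin{equation}
\chi(u)=\frac{u/2}{\sinh(u/2)} .
\end{equation}
Since $F(y)=\int_y^\infty f$, and the first $n$ odd numbers sum to $n^2$,
\begin{equation}
\sum_l(2l+1)F(y)=\int dy\,f(y)\left\lfloor\Lambda+\gamma y+\tfrac12\right\rfloor^2 ,
\end{equation}
up to an exponentially small error. The Fourier series of the first two periodic
Bernoulli functions give
\begin{equation}
\left\lfloor u+\tfrac12\right\rfloor^2=u^2+\frac1{12}
+\sum_{m\ge1}(-1)^m\left[\frac{2u\sin2\pi mu}{\pi m}
+\frac{\cos2\pi mu}{\pi^2m^2}\right].
\end{equation}
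With $\chi$ and its derivatives evaluated at $2\pi m\gamma$, the integral is therefore
\begin{equation}
\Lambda^2+\frac{\gamma^2+1}{12}+\sum_{m\ge1}(-1)^m
\left[\frac{2\Lambda\chi}{\pi m}\sin2\pi m\Lambda
+\Big(\frac{\chi}{\pi^2m^2}-\frac{2\gamma\chi'}{\pi m}\Big)\cos2\pi m\Lambda\right].
\label{sum1}
\end{equation}
In the second term of Eq.~\eqref{Ty} we may replace $2l+1$ by $2\Lambda$, at a cost
$O(\gamma^5/\Lambda)$. Poisson summation then gives
\begin{equation}
\frac1\gamma\sum_{l\in\mathbb Z}P(y)f(y)=P_0+\frac{P_2}{12}
+2\sum_{m\ge1}(-1)^m(P_0\chi-P_2\chi'')\cos2\pi m\Lambda .
\label{sum2}
\end{equation}
The constants combine to $(\gamma^2+1+P_2)/12+P_0=-\nu$. This proves the main result.

\medskip
\noindent\textit{For the exact potential~\eqref{V}, as $\Lambda\to\infty$, uniformly
in $E>0$ and $\mu\ge\mu_0$,}
\begin{equation}
\boxed{\;
\frac{k^2\sigma_{\rm abs}}{\pi}=\Lambda^2-\nu+\sum_{m\ge1}(-1)^m
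\left[\frac{2\gamma\Lambda\sin2\pi m\Lambda}{\sinh\pi m\gamma}
+b_m\cos2\pi m\Lambda\right]+O\!\left(\frac{\gamma^7}{\Lambda}\right).\;}
\label{main}
\end{equation}
\textit{Here $\gamma\ge2$ and $\nu\ge5/36$ are given by Eqs.~\eqref{gamma} and
\eqref{nu}, and}
\begin{equation}
b_m=\left[\frac{\chi}{\pi^2m^2}-\frac{2\gamma\chi'}{\pi m}
+2P_0\chi-2P_2\chi''\right]_{u=2\pi m\gamma}.
\end{equation}

The remainder is smaller than $\nu$ by a factor $O(\delta)$, which tends to zero by
Eq.~\eqref{delta}. Every oscillating term carries the factor $e^{-\pi m\gamma}$. The
only correction of relative order $1/\Lambda$ is the sine series. Since $\gamma\ge2$,
its size relative to the classical cross section is at most
\begin{equation}
\frac1\Lambda\sum_{m\ge1}\frac{4}{\sinh2\pi m}<\frac{0.015}{\Lambda}.
\label{ripple}
\end{equation}
Tunneling smears the capture edge over a range of angular momenta proportional to
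$\gamma$. For every dielectric sphere this is enough to erase almost all trace of the
individual partial waves.

As a check of the summation, the Regge trajectory of the Schwarzschild black hole in
Ref.~\cite{DFR} corresponds to $\gamma=1$, $P_0=-29/216$ and $P_2=-5/18$.
Equations~\eqref{sum1} and \eqref{sum2} then give
$b_1\simeq e^{-\pi}(39-7\pi)/27$, which reproduces Eq.~(2.12) of that paper.

The anharmonic terms are essential for the sign. For $V\propto r^{-n}$, replacing each
barrier $V+\hbar^2l(l+1)/(2\mu r^2)$ by its osculating parabola amounts to
$\lambda^2\simeq\Lambda^2+\omega a+2na^2+1/4$. The same summation would then give the
constant $+(n+2)/6$ in place of $-(n-1)(n-4)/72$.

\subsection{Incident velocity dependence}

\textit{Retarded regime.} When $r_b$ lies in the $r^{-7}$ tail, $\gamma\to\sqrt5$,
$\nu\to1/4$, $P_0\to-3/8$ and $P_2\to-9/2$. Keeping the first harmonic,
\begin{equation}
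\sigma_{\rm abs}\simeq\pi\rho_c^2-\frac{\pi}{k^2}
\left[\frac14+0.0080\,\Lambda\sin2\pi\Lambda+0.020\cos2\pi\Lambda\right].
\label{retarded}
\end{equation}
The smooth deficit is one quarter of the $s$-wave unitarity limit, whatever the atom or
the material. In this regime $\Lambda^2=\frac75(\frac52)^{2/7}(k\beta_7)^{10/7}$, where
$\beta_n=(2\mu C_n/\hbar^2)^{1/(n-2)}$. The relative deficit is thus
$0.137\,(k\beta_7)^{-10/7}$.

For orientation, the coefficient $C_7$ of Ref.~\cite{YAK} for cesium and $R=75$~nm
gives $\beta_7\approx0.49~\mu$m, so $k\beta_7\approx1$ at a velocity of 1~mm/s. The
formula then gives $0.5\%$ at 10~mm/s. It reaches tens of percent near $0.5$~mm/s,
where Ref.~\cite{YAK} locates the second step. These figures use the pure tail and the
leading correction only, and are estimates.

\textit{High-energy regime.} For a fixed atom and $k\to\infty$, the barrier approaches
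the surface, with $z_b^4\simeq3\beta_3R/(2k^2)$. Then $A\simeq5R/z_b$ and
$B\simeq30R^2/z_b^2$, so $\nu\simeq(65/144)R^2/z_b^2$. Since
$\gamma\asymp\Lambda^{1/4}$, the ripple vanishes faster than any power of $k$, and
\begin{equation}
\sigma_{\rm abs}-\pi\rho_c^2\simeq-\frac{65\pi}{144\,k}\sqrt{\frac{2R^3}{3\beta_3}} .
\label{high}
\end{equation}
At all sufficiently high energies the quantum cross section of this model is strictly
below the classical one. The threshold enhancement of Ref.~\cite{YAK} must therefore
change sign as the velocity grows. For a real surface, Eq.~\eqref{high} applies as long
as $z_b$ is large on the atomic scale.

\textit{Comparison with elastic scattering.} For the angular distribution we use the
standard semiclassical approximation of Ford and Wheeler~\cite{FW}, for which we claim
no error bound. Section~\ref{deflection} excludes rainbows, so at fixed $0<\theta<\pi$
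the amplitude is $\sum_j\sqrt{\sigma_j}\,e^{\I\varphi_j}$. The phase difference of the
first two branches varies with $\theta$ at the rate $k(\rho_1+\rho_2)$. They produce
fringes of visibility $2\sqrt{\sigma_1\sigma_2}/(\sigma_1+\sigma_2)$, which does not
depend on $\hbar$. Where the logarithmic law for $\Theta$ applies, the visibility is
$\mathrm{sech}[\gamma(\pi-\theta)]$.

The resolved angular distribution thus retains quantum features of order one at large
$\Lambda$. The leading relative corrections to absorption are only the
ripple~\eqref{ripple} and $-\nu/\Lambda^2$. This accounts for the order of the two
steps.

\subsection{Radius dependence}

In the $r^{-7}$ regime the radius enters only through $\beta_7\propto R^{3/5}$. The
classical cross section grows as $R^{6/7}$, the deficit $\pi/(4k^2)$ is independent of
$R$, and the velocity at which a given relative correction is reached scales as
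$R^{-3/5}$. In the $r^{-6}$ regime the corresponding results are $R$, $5\pi/(36k^2)$
and $R^{-3/4}$. In both regimes the quantum effects are governed by $k\beta_n$ and not
by $kR$. Once the barrier is close to the surface, the deficit grows as $R^{3/2}$
according to Eq.~\eqref{high}. Equation~\eqref{main} covers the crossovers between
these regimes with no interpolation of the potential.

% ______________________________________________________________________
\section{Summary}\label{summary}

We derived the quantum correction to the capture of an atom by a dielectric sphere from
the exact dispersion potential.

First, we showed that the Mie series obeys the inequalities~\eqref{key}. They make the
van der Waals law extremal among all atoms, dielectrics and radii, in the sense of the
optimal bounds $\gamma\ge2$ and $\nu\ge5/36$. The potential has a single centrifugal
barrier and no rainbow.

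Second, we proved the expansion~\eqref{main}, uniformly in energy. The close agreement
of quantum and classical absorption, seen numerically for two atoms and one
material~\cite{YAK}, is thereby shown to be general at large $\Lambda$. The residual
difference is a weak ripple and a smooth term that is always negative.

The expansion is asymptotic, and we have not evaluated the constant in its remainder.
It does not describe the $s$-wave regime $\Lambda\lesssim1$, and it assumes complete
sticking.

\end{document}
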